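\documentclass{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\head}[1]{\vspace{6pt}\noindent{\bf #1}}

\title{Rogue Waves and Permanent Downshift in the Mean-Flow Damped Higher-Order NLS Equation: An Analytical Perspective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study rogue waves and spectral downshifting in the periodic higher-order nonlinear Schr\"odinger equation with nonlinear mean-flow damping (NLD-HONLS). The coherence of its solutions, and the link between focusing and downshifting, have so far been examined through simulations and truncated models. We prove three results for the full equation.

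First, for small steepness parameter, the focusing of any one-mode spatially periodic breather lowers the spectral mean. The rate is explicit, and of sixth degree in the crest height, against third degree under viscous damping. Second, under a nonresonance condition satisfied in the simulations, $H^1$ data of any size give a unique, bounded, global solution for every damping strength. Each solution has a last rogue wave, and its nonreal Floquet spectrum approaches a single vertical segment. Third, we prove that permanent downshift occurs. For weakly nonlinear two-mode waves we determine which mode survives, its final energy, and the time of permanent downshift.
\end{abstract}

\section{Introduction}

The experiments of Lake {\it et al.}~\cite{Lake} showed that a steep wave train can emerge from modulational instability at a lower frequency than it started with. The nonlinear Schr\"odinger (NLS) equation and its Hamiltonian higher-order extension (HONLS) \cite{Dysthe,GT} conserve the spectral mean, so models of this effect include dissipation. Trulsen and Dysthe \cite{TD} suggested that the high-frequency part of a wave group gathers where the group is steepest, and is removed there. Nonlinear damping of the mean flow (NLD-HONLS) \cite{KO,IS} acts in that region. The viscous model (V-HONLS) \cite{CG} damps the whole wave train.

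Schober and Islas \cite{SI} compared these models numerically, for two families of initial data and eight strengths of each damping. Under mean-flow damping they found a well-organized Floquet spectrum, soliton-like rogue waves (SRWs), and a close link between rogue waves and permanent downshift. Schober \cite{S26} then examined the mechanism with a five-mode truncation, and the asymptotic origin of the damping term was studied in \cite{SI26}. For the NLS equation with linear loss, breather recurrence has been described by finite-gap perturbation theory \cite{CGS}.

A last rogue wave and a permanent downshift are statements about all future times, and to our knowledge neither has been proved. Belloni and Giuliani \cite{BG} obtained global solutions for a class of conservative periodic NLS-Dysthe equations without the mean-flow term. They leave the periodic nonlocal equation for future work. The closest rigorous work on nonlocal damping concerns the kinetic derivative NLS equation \cite{KT,KL}. From it we take two ideas: the resonant part of such a damping is parabolic, and the dissipated energy can control higher norms. For a local nonlinear damping, Shakarov \cite{Sh} described solutions that start near a single Fourier mode.

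In this paper we address three questions for the full NLD-HONLS equation.
{\bf (i)} Does a focusing event move the spectrum downward, and by how much? Theorem~\ref{T1} gives the sign and the rate for every one-mode breather.
{\bf (ii)} Does mean-flow damping organize every wave field, and do rogue waves always stop? Theorem~\ref{T2} and Corollary~\ref{C1} show that it does, with no restriction on the size of the data or on the damping strength.
{\bf (iii)} Does the spectral peak shift permanently, and when? Theorem~\ref{T3} answers this for weakly nonlinear two-mode waves.

Section 2 sets out the equations, the diagnostics and two basic lemmas. Section 3 contains the results, arranged by type of initial data. Section 4 discusses their scope. The lemmas are proved in the Appendix.

\section{Background}
\subsection{Governing equations}

As in \cite{SI}, we consider $L$-periodic solutions of
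\begin{equation}\label{eq}
\ri u_t+u_{xx}+2|u|^2u+\ri\Gamma u+\eps\Big[2(1+\ri\beta)u|D|(|u|^2)-8\ri|u|^2u_x+\frac{\ri}{2}u_{xxx}+2\Gamma u_x\Big]=0 .
\end{equation}
Here $\eps>0$, and $|D|=\mathcal H\partial_x$ has symbol $|k|$. The V-HONLS equation has $\beta=0<\Gamma$. Unless we say otherwise, we treat the NLD-HONLS equation, $\Gamma=0<\beta$.

\head{Notation:} Put $\mu=2\pi/L$, $\nu=4\eps\beta$ and $\kappa=4/(3\eps)$. Write $u=\sum_{k\in\mu\mathbb Z}u_k\e^{\ri kx}$ and $n_k=|u_k|^2$. The spatial mean is $\langle\cdot\rangle$. With $w_k=(1+k^2)^{1/2}$, let $\|u\|_s^2=\sum w_k^{2s}n_k$ and $\|u\|=\|u\|_0$. We use
\begin{gather*}
E=\sum n_k,\quad P=\sum kn_k,\quad Q=\sum k^2n_k,\quad W=Q-P^2/E,\quad X=E+Q,\quad Y=X/E,\\
\rho=|u|^2,\quad \tilde\rho=\rho-E,\quad J=\Im(\bar uu_x),\quad B=\big\||D|^{1/2}\rho\big\|^2,\quad \D=\big\||D|^{1/2}(\bar uu_x)\big\|^2 .
\end{gather*}
The energy and momentum obey
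\begin{equation}\label{EP}
\dot E=-\nu B,\qquad \dot P=-\nu\langle J|D|\rho\rangle .
\end{equation}

\head{Nonresonance condition:} Except in Theorem~\ref{T1}, we assume
\begin{equation}\label{NR}
\kappa\notin\mu\mathbb Z .
\end{equation}
This is Takaoka's condition \cite{Tak}. It holds for the values $\eps=0.05$ and $L=4\sqrt2\pi$ used in \cite{SI}, since $\kappa/\mu$ is then irrational. Under \eqref{NR}, constants may depend on $\eps,\beta,L$ and on an upper bound for $X(0)$.

\subsection{Rogue wave, Floquet and downshift diagnostics}

We use the criteria of \cite{SI}. A rogue wave occurs when $\max_x|u|\ge2.2H_s$. Of the significant amplitude $H_s$ we need only $H_s\ge\sqrt E$, which holds for the usual choice $H_s=\sqrt{2E}$.

The Floquet discriminant $\Delta(\lambda)$ is the trace of the monodromy matrix of
\[
v_{1,x}+\ri\lambda v_1=uv_2,\qquad v_{2,x}-\ri\lambda v_2=-\bar uv_1 .
\]
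The Floquet spectrum $\{\lambda:\Delta\in[-2,2]\}$ is the spectrum of this problem on $L^2(\mathbb R)$. Its critical and double points are those where $\Delta'=0$. A nonreal band, joining a point with $\Delta=2$ to one with $\Delta=-2$, is soliton-like if its endpoints are less than $0.025$ apart.

The spectral mean is $k_m=P/E$, and the spectral peak $k_{peak}$ maximizes $n_k$. When the peak moves to a lower mode for good, the time of permanent downshift $t_d$ is the last time at which the original mode is dominant.

\subsection{Energy balance of the Fourier modes}

Multiplying $u_k$ by $\exp(-\ri(2+8\eps k)\int_0^tE)$ translates $u$ and rotates its phase, so it changes no diagnostic. We use this frame except in Theorem~\ref{T1}. With $\omega_k=k^2-\eps k^3/2$, the equation becomes
\begin{equation}\label{F}
\dot u_k=-\ri\omega_ku_k+F_k,\qquad F=2\ri\tilde\rho u+8\eps\tilde\rho u_x+2\eps(\ri-\beta)u|D|\rho .
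\end{equation}
Since $\|u\|_\infty^2\lesssim(EX)^{1/2}$, we have $\|F\|\lesssim E^{1/2}X$ and $B\lesssim EX$.

For a quartet $k_1-k_2+k_3=k_4$ set
\[
a=k_1-k_2=k_4-k_3,\qquad b=k_3-k_2=k_4-k_1,\qquad c=k_1+k_3-\kappa .
\]
Its frequency mismatch is $\Phi=\omega_{k_1}-\omega_{k_2}+\omega_{k_3}-\omega_{k_4}=\frac32\eps abc$. Let $\sum^*$ run over quartets with $ab\ne0$. Then
\[
F_k=\Omega_ku_k+{\sum_{k_4=k}}^{\!*}g\,u_{k_1}\bar u_{k_2}u_{k_3},
\]
where
\begin{gather*}
g=\ri V-\tfrac\nu4(|a|+|b|),\qquad V=2+4\eps(k_1+k_3)+\eps(|a|+|b|),\\
\Omega_k=-\tfrac\nu2\psi_k+\ri\Big(2\eps\psi_k+\sum_{j\ne k}(2+8\eps j)n_j\Big),\qquad \psi_k=\sum_j|k-j|n_j .
\end{gather*}
We also put $\Psi=\sum\psi_kn_k$ and
\[
h_k={\sum_{k_4=k}}^{\!*}\frac{g}{\ri\Phi}u_{k_1}\bar u_{k_2}u_{k_3},\qquad
d_k=2\Re(\bar u_kh_k),\qquad s_k=2\Re\big(\bar F_kh_k+\bar u_kh'[F]_k\big).
\]
Here $h'[F]$ is the derivative of $u\mapsto h$ in the direction $F$.

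\begin{lem}\label{L1}
Every $u(0)\in H^1$ gives a unique solution $u\in C([0,\infty);H^1)$, and
\[
\sup_{t\ge0}X+\int_0^\infty\D\,dt\lesssim X(0),\qquad \int_0^\infty\|F\|^2dt\lesssim X(0)^2 .
\]
For each $t$, the map $u(0)\mapsto u(t)$ is $L^2$-Lipschitz on bounded subsets of $H^1$.
\end{lem}

\begin{lem}\label{L2}
The corrected mode energies $\tilde n_k=n_k+d_k$ satisfy
\begin{equation}\label{bal}
\frac{d\tilde n_k}{dt}=-\nu\psi_kn_k+s_k .
\end{equation}
For $\ell=0,1,2$,
\begin{equation}\label{ds}
\sum w_k^\ell|d_k|\lesssim E^2Y^{\ell/2},\qquad \sum w_k^\ell|s_k|\lesssim E^{3/2}Y^{\ell/2}\|F\|,\qquad \sum|s_k|\lesssim(E\Psi)^{1/2}\|F\| .
\end{equation}
Equation \eqref{bal} may be summed against any real weights bounded by $w_k^2$. The weighted sums of $d_k$ and $s_k$ are bounded homogeneous polynomials on $H^1$, of degrees four and six.
\end{lem}

\section{Rogue Waves and Spectral Downshifting}
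\subsection{Steep Wave Initial Data: Downshift During a Focusing Event}

Let the Stokes wave of amplitude $A$ be unstable to the mode $\mu$, so that $\mu=2A\cos\alpha$ with $0<\alpha<\pi/2$. Higher unstable modes are covered by shortening the period. The one-mode spatially periodic breather (SPB) of the NLS equation \cite{AK}, a standard rogue wave prototype, is
\[
U=A\e^{2\ri A^2t}\,\frac{\cosh(\sigma t+2\ri\alpha)+\sin\alpha\cos\mu x}{f},\qquad f=\cosh\sigma t-\sin\alpha\cos\mu x,\qquad\sigma=\mu^2\tan\alpha .
\]
We measure its focusing by
\[
\eta(t)=\frac{\mu\sin\alpha}{(\cosh^2\sigma t-\sin^2\alpha)^{1/2}} .
\]
The maximum $\eta(0)=\max|U|-A$ is the height of the crest above the background.

\begin{thm}\label{T1}
Fix $A$, $\mu$ and $T>0$. There are $\delta,C>0$ with the following property. For each sufficiently negative $t_0$ and all small $\eps$, equation \eqref{eq} with $0\le\beta\le1$, $0\le\Gamma\le\eps$ and $u(t_0)=U(t_0)$ has a solution on $[t_0,T]$ that is analytic in $x$. For the NLD-HONLS equation,
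\begin{equation}\label{rate}
\Big|\dot k_m+\frac{11\eps^2\beta\mu}{4A^2}\big(4\eta^6+3\mu^2\eta^4\big)\Big|\le\eps^2\beta\big(C\e^{\delta t_0+\sigma t}+C_{t_0}\eps\big).
\end{equation}
In particular, if $t_0$ is early enough and then $\eps$ is small enough, $k_m$ is strictly decreasing on $[-T,T]$ and $k_m(T)<k_m(t_0)=0$. For the V-HONLS equation,
\begin{equation}\label{rateV}
\dot k_m=-\frac{2\eps\Gamma\mu}{A^2}\,\eta^2\sqrt{\mu^2+\eta^2}+O(\eps^2\Gamma).
\end{equation}
\end{thm}

\begin{proof}
The Appendix shows that $u=U+\eps U_1+O(\eps^2)$ in an analytic norm, with $U_1(t_0)=0$. In this proof $\rho,\tilde\rho,J$ refer to $U$. For $\Gamma=0$,
\[
\mathcal LU_1=-\tfrac12U_{xxx}+8\rho U_x+2(\ri-\beta)U|D|\rho,\qquad \mathcal Lz:=z_t-\ri z_{xx}-4\ri\rho z-2\ri U^2\bar z .
\]
Let $\mathcal J(u)$ be the functional in \eqref{EP}, so that $\dot P=-\nu\mathcal J(u)$. It vanishes on even functions and is translation invariant. As $U$ is even, only the odd part of $U_1$, modulo $U_x$, contributes at first order.

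{\sl The odd correction.} Direct calculation gives $\tilde\rho=(\log f)_{xx}$. Put $\theta=(\log f)_x$. The law $\rho_t+2J_x=0$ and parity give $\theta_t=-2J$. Since $U$ is affine in $1/f$ at each time and $f_{xxx}=-\mu^2f_x$,
\[
U_{xxx}+6\tilde\rho U_x+\mu^2U_x=0 .
\]
The odd forcing is therefore $11\tilde\rho U_x+c_0U_x$, with $c_0=8A^2+\mu^2/2$. The NLS equation gives
\[
\mathcal LU_x=0,\qquad \mathcal L(\ri U_x)=-4U^2\bar U_x,\qquad \mathcal L(\ri\theta U)=2U^2\bar U_x+2\tilde\rho U_x .
\]
These are the identities behind Kodama's transformation \cite{Kod}. Hence the odd part of $U_1$ is
\[
\varphi+\Big(c_0(t-t_0)+\tfrac{11}4\tan\alpha\Big)U_x-z,\qquad \varphi=\tfrac{11}{2}\ri\big(\theta U+\tfrac12U_x\big),
\]
where $\mathcal Lz=0$, and $z=\varphi+\frac{11}4\tan\alpha\,U_x$ at $t=t_0$.

{\sl The contribution of $z$.} The $n$th sideband of the Stokes wave has growth rate $\sigma_n=n\mu\,\Re\sqrt{4A^2-n^2\mu^2}$. Thus $\sigma_1=\sigma$, and $\sigma_n/n\le\sigma_2/2<\sigma$ for $n\ge2$. Fix $0<\delta<\sigma-\sigma_2/2$. For $t\le0$ use the algebra norm $|z|_t=\sum_n\e^{-|n|(\sigma-\delta)t}|z_{n\mu}|$. In these norms, the flow linearized about the Stokes wave is $O(\e^{\delta(t-s)})$ from time $s$ to time $t$.

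Up to the factor $\e^{2\ri A^2t}$, both $U$ and $\varphi$ are power series in $\e^{\sigma t\pm\ri\mu x}$. These two variables have norm $\e^{\delta t}$. So for $t$ below some fixed $t_1<0$, the coefficients of $\mathcal L$ differ from their Stokes values by $O(\e^{\delta t})$, which is integrable. The series begin
\[
U=A\e^{2\ri A^2t-2\ri\alpha}\big(1+2\sin2\alpha\,\e^{\ri\alpha+\sigma t}\cos\mu x+\dots\big),\qquad \theta=2\mu\sin\alpha\,\e^{\sigma t}\sin\mu x+\dots
\]
The first-order terms of $z(t_0)$ cancel, so $|z(t_0)|_{t_0}\lesssim\e^{2\delta t_0}$. Gronwall's inequality gives $|z(t)|_t\lesssim\e^{\delta(t+t_0)}$ on $[t_0,t_1]$. The $L^2$ estimate for $\mathcal L$ then gives $\|z\|\lesssim\e^{\delta t_0}$ up to time $T$. The gradient of $\mathcal J$ vanishes at the Stokes wave, so at $U$ it is $O(\e^{\sigma t})$ in $L^2$. Hence $|\mathcal J'[z]|\le C\e^{\delta t_0+\sigma t}$.

{\sl The contribution of $\varphi$.} Along $\varphi$, the variations of $\rho$ and $J$ are
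\[
\rho'=-\tfrac{11}2J,\qquad J'=\tfrac{11}4\big(2\rho\tilde\rho+\tfrac12\rho_{xx}-2|U_x|^2\big).
\]
The NLS momentum law is $J_t=(\frac12\rho_{xx}-2|U_x|^2+\rho^2)_x$. It shows that $J'=\frac{11}4(\tilde\rho^2-\frac12(\log f)_{tt})$ up to a function of $t$. Therefore
\begin{equation}\label{Jp}
\mathcal J'[\varphi]=\tfrac{11}4\Big\langle\big(\tilde\rho^2-\tfrac12(\log f)_{tt}\big)|D|\rho-2J|D|J\Big\rangle .
\end{equation}
Define $y>0$ by $\sin\alpha\cosh y=\cosh\sigma t$, and let $S=\sinh y=\mu/\eta$. Then $\dot y^2=\sigma^2-\mu^4S^{-2}$ and $\ddot y=\mu^4S^{-3}\cosh y$. For $n\ge1$, the $n$th Fourier coefficient of $\log f$ is $-\e^{-ny}/n$. The other $n$th coefficients follow:
\begin{gather*}
\rho_n=\mu^2n\e^{-ny},\qquad |J_n|=\tfrac12\mu n|\dot y|\e^{-ny},\qquad -\tfrac12((\log f)_{tt})_n=\tfrac12(n\dot y^2-\ddot y)\e^{-ny},\\
(\tilde\rho^2)_n=\mu^4\Big(\frac{n^3-n}6+\frac n{2S^2}+\frac{\cosh y}{2S^3}\Big)\e^{-ny}.
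\end{gather*}
In \eqref{Jp} the terms in $\dot y^2$ cancel, and $\ddot y$ cancels the term in $\cosh y$. What remains is positive:
\[
\mathcal J'[\varphi]=\frac{11}2\mu^7\sum_{n\ge1}n^3\e^{-2ny}\Big(\frac{n^2-1}6+\frac1{2S^2}\Big)=\frac{11}{16}\mu^7\Big(\frac3{S^4}+\frac4{S^6}\Big).
\]
The sums are obtained by differentiating $\sum n\e^{-2ny}=1/(4S^2)$ in $y$. Finally,
\[
\dot P=-4\eps^2\beta\big(\mathcal J'[\varphi-z]+O(\eps)\big),\qquad E=A^2+O(\eps),\qquad \dot E=O(\eps\beta),
\]
and \eqref{rate} follows.

For the V-HONLS equation, the mode $k$ is damped at the rate $\Gamma(1+2\eps k)$ and the other terms conserve $E$ and $P$. This gives the known identity $\dot k_m=-4\eps\Gamma W/E$ \cite{CG}. For $U$, conservation of the NLS Hamiltonian gives $W=\langle\tilde\rho^2\rangle=\frac12\mu^4S^{-3}\cosh y$. This proves \eqref{rateV}.
\end{proof}

\head{Summary of Results (Steep wave initial data):} The higher-order terms raise the local wave number at the crest, where the mean-flow damping removes energy. This is the mechanism suggested in \cite{TD}, and \eqref{rate} quantifies it. For $\eta\gg\mu$ the rate grows like $\eta^6$ under mean-flow damping and like $\eta^3$ under viscosity.

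\subsection{Arbitrary Initial Data: The Last Rogue Wave}

\begin{thm}\label{T2}
Assume \eqref{NR}, and let $\beta>0$ and $0\ne u(0)\in H^1$ be arbitrary. The NLD-HONLS solution is global and bounded in $H^1$, and no rogue wave occurs after some finite time. More precisely, one of the following holds as $t\to\infty$.
\begin{itemize}
\item[(A)] $E\to E_\infty>0$, and $\sum_{k\ne K}|u_k|\to0$ for some $K$. Then $k_m\to K$, the peak is permanently at $K$, and $\max|u|/\sqrt E\to1$.
\item[(B)] For some $K_-<K_+$ we have $n_{K_\pm}/E\to\frac12$, $\sum_{k\ne K_\pm}|u_k|=o(\sqrt E)$ and $tE\to[2\eps\beta(K_+-K_-)]^{-1}$. Then $\max|u|/\sqrt E\to\sqrt2$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma~\ref{L1} and $B\lesssim EX$, the energy is positive and nonincreasing. A tilde will mark a quantity computed from $\tilde n_k$ in place of $n_k$. For any set $\mathcal S$ of modes, the Cauchy--Schwarz inequality gives
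\begin{equation}\label{int}
\sum_{k\in\mathcal S}|u_k|\lesssim\Big(X\sum_{k\in\mathcal S}n_k\Big)^{1/4}.
\end{equation}

Let $\tau(s)=(\int_s^\infty\|F\|^2dt)^{1/2}$, which tends to zero. Summing \eqref{bal} and using \eqref{ds}, we get
\[
\int_s^t\Psi\lesssim E(s)+\tau(s)\Big(E(s)\int_s^t\Psi\Big)^{1/2}.
\]
Therefore
\begin{equation}\label{Psi}
\int_s^\infty\Psi\,dt\lesssim E(s),\qquad\int_s^\infty\sum|s_k|\,dt\lesssim E(s)\tau(s).
\end{equation}
Since $\Psi\ge2\psi_kn_k$, the damping terms in \eqref{bal} cannot decrease $2\tilde n_k-\tilde E$. So for $t\ge s$,
\begin{equation}\label{maj}
2n_k(t)-E(t)\ge2n_k(s)-E(s)-CE(s)\big(E(s)+\tau(s)\big).
\end{equation}

{\sl Positive limiting energy.} The function $E-\max_kn_k$ is Lipschitz in $t$, because $\|F\|$ is bounded. It is integrable, because $\Psi\ge\mu E(E-\max_kn_k)$. Hence it tends to zero. By continuity the maximizing mode is eventually constant, and \eqref{int} gives (A).

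{\sl Zero limiting energy: decay rates.} From now on $E\to0$ and $t$ is large. Letting $t\to\infty$ in \eqref{maj} gives $\max_kn_k\le(\frac12+o(1))E$. Hence $\Psi\ge\mu E^2/3$. By \eqref{Psi}, the function $Z(t)=\int_t^\infty E^2$ satisfies $Z^2\lesssim-\dot Z$. So $Z\lesssim1/t$, and by monotonicity $E\lesssim1/t$.

The triangle inequality gives $\psi_k\ge\Psi/(2E)$ for every $k$. Also $\tilde X=X(1+O(E))$ and $\tilde E=E(1+O(E))$. By \eqref{bal} and \eqref{ds},
\[
\frac d{dt}\log\big(\tilde X\tilde E^{-2/5}\big)\le-\frac{\nu\Psi}{20E}+CE^{1/2}\|F\|\le C\|F\|^2 .
\]
Thus $X\lesssim E^{2/5}$. Both $EX$ and $X^{1/2}\|F\|$ are then $O(t^{-11/10})$, and so are integrable.

{\sl Zero limiting energy: the spectral width.} Set
\[
\xi_k=n_k/E,\qquad \phi_k=\psi_k/E,\qquad G=\Psi/E^2,\qquad \mathcal V=\sum(\phi_k-G)^2\xi_k .
\]
We have $\phi_k,G\lesssim|k|+Y^{1/2}$. By \eqref{ds}, $\tilde G-G=O((EX)^{1/2})$ and
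\[
\frac{\partial\tilde G}{\partial\tilde n_k}=\frac2{\tilde E^2}\Big(\tilde\psi_k-\frac{\tilde\Psi}{\tilde E}\Big)=\frac2E(\phi_k-G)+O\big(|k|+Y^{1/2}\big).
\]
Inserting \eqref{bal}, we obtain
\begin{gather*}
\frac{d\tilde G}{dt}=-2\nu E\mathcal V+O\big(EX+X^{1/2}\|F\|\big),\qquad \frac d{dt}\frac1{\tilde E}=\nu G+O(X),\\
\sum_k\Big|\frac{d\tilde\xi_k}{dt}\Big|\lesssim E\mathcal V^{1/2}+EX .
\end{gather*}
The first relation shows that $G\to G_\infty\ge\mu/3$ and $\int^\infty E\mathcal V\,dt<\infty$. The second gives $tE\to1/(\nu G_\infty)$. So there are times $t_m\in[2^m,2^{m+1}]$ with $\mathcal V(t_m)\to0$. By the third, the oscillation of $\xi$ in $\ell^1$ over $[2^m,2^{m+2}]$ tends to zero.

{\sl Zero limiting energy: the limit.} Translate the index of $\xi(t_m)$ so that $\phi_k$ is smallest at $k=0$. Then $|k|\le\phi_k+\phi_0\le\phi_k+G$, so the second moments are bounded. Every subsequence thus has a further subsequence converging in $\ell^1$ with weight $w_k$.

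For any such limit, $\phi_k=G_\infty$ on the support. The function $\phi$ is convex, with a corner at each point of the support, so the support has at most two points. No weight exceeds $\frac12$. The limit therefore consists of two weights $\frac12$ at distance $2G_\infty$. Distinct distributions of this kind are at least $1$ apart in $\ell^1$. The oscillation bound now shows that $\xi(t)$ itself converges to one of them, supported on some $K_\pm$.

Finally, $\phi_k\ge|k-K_+|/3$ for large $t$, so
\[
\frac{d\tilde Y}{dt}\le E\sum_k\Big(C-\frac\nu2\phi_k\Big)w_k^2\xi_k\le E(C'-\tilde Y).
\]
Thus $Y$ is bounded, and \eqref{int} gives (B). In both cases $\limsup\max|u|/H_s\le\sqrt2<2.2$.
\end{proof}

In case (B), set $E_\infty=0$ and $K=0$ in the next statement.

\begin{cor}\label{C1}
Let $\delta>0$. For all large $t$, the Floquet spectrum in $\Im\lambda\ge\delta$ has the following properties.
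\begin{itemize}
\item[(i)] It lies within $\delta$ of the segment $-K/2+\ri[0,\sqrt{E_\infty}]$.
\item[(ii)] The endpoints of each band are more than $\pi^2/(2L^2\sqrt{E(0)})$ apart.
\item[(iii)] If $E_\infty\le\pi^2/L^2$, it contains no critical or double point.
\end{itemize}
\end{cor}

\begin{proof}
Put $\lambda'=\lambda+K/2$. For the potential $u_K\e^{\ri Kx}$, the spectral problem is unitarily equivalent to a Fourier multiplier $M(r)$ with $\|M(r)\|\le|r|+|u_K|$ and $M(r)^2=(r^2-n_K)I$. When $\Im\lambda\ge\delta$ we have $|r^2-\lambda'^2|\ge\delta\max(|r|,|\lambda'|)$. So the resolvent has norm at most $6/\delta$ there, outside a fixed disc. Since $\|u-u_K\e^{\ri Kx}\|_\infty\to0$, the spectrum of $u$ in $\Im\lambda\ge\delta$ eventually lies in that disc.

On compact sets $\Delta$ converges, with its derivative, to $\pm2\cos(L\sqrt{\lambda'^2+E_\infty})$. This gives (i) and (iii). In the upper half plane the limit equals $\pm2$ only at $\lambda'=\ri y_j$, where $y_j^2=E_\infty-(j\pi/L)^2$. Distinct $y_j$ differ by more than $\pi^2/(2L^2\sqrt{E_\infty})$, which gives (ii).
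\end{proof}

\head{Summary of Results (Arbitrary initial data):} Mean-flow damping concentrates every wave field on one or two Fourier modes. For $L=4\sqrt2\pi$, the bound in (ii) exceeds $0.025$ whenever $E(0)\le0.39$. This covers SPBs and slightly perturbed Stokes waves with two unstable modes, whose backgrounds have $A^2<9/32$. For the data of \cite{SI}, soliton-like bands away from the real axis therefore disappear permanently, for every $\beta>0$.

\subsection{Two-Mode Initial Data: Permanent Downshift}

Fix a mode $q<2/(3\eps)$ and its lower neighbor $p=q-\mu$. The main example is the carrier, $q=0$. Constants may now also depend on $q$. Define
\[
\chi=\frac{\eps(11+3\eps\mu)}{\mu(2-3\eps p)(2-3\eps q)}>0,\qquad I=n_p-n_q+\chi E^2,\qquad \zeta=\sum_{k\ne p,q}w_k^2n_k .
\]

\begin{thm}\label{T3}
Assume \eqref{NR} and $\beta>0$. Let $E_0=E(0)$ be sufficiently small, with $\zeta(0)\le E_0^3$ and $|I(0)|\ge E_0^{5/2}$. Then (A) holds, with $K=p$ if $I(0)>0$ and $K=q$ if $I(0)<0$. Moreover $E_\infty=|I(0)|(1+O(E_0^{1/2}))$.

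In particular, fix $0<\vartheta<1$ and let the upper mode lead initially by $n_q(0)-n_p(0)=\vartheta\chi E_0^2$. For small $E_0$, the peak shifts permanently from $q$ to $p$, the mean $k_m$ tends to $p$, and
\begin{equation}\label{td}
t_d=\frac{(1-\vartheta)^{-1/2}-1}{2\eps\beta\mu E_0}\,\big(1+O(E_0)\big).
\end{equation}
\end{thm}

\begin{proof}
{\sl Exact two-mode fields.} Suppose first that $\zeta=0$. No quartet with $ab\ne0$ lies in $\{p,q\}$, so $h_p=h_q=0$ and every $d_k$ vanishes. The modes $q+\mu$ and $p-\mu$ are each reached by a single quartet, so $h_k=F_k/(\ri\Phi)$ there. Hence $s_k=0$ for $k\ne p,q$.

For $k=p,q$ put
\[
V_k=2+2\eps\mu+8\eps k,\qquad g_k=\ri V_k-\nu\mu/2,\qquad \gamma_k=V_k/(2-3\eps k).
\]
Then $F_{q+\mu}=g_qu_q^2\bar u_p$ and $F_{p-\mu}=g_pu_p^2\bar u_q$. Three quartets contribute to $h'[F]_q$, namely $(p,q,q+\mu,q)$, $(q+\mu,q,p,q)$ and $(p,p-\mu,p,q)$. They give
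\[
\bar u_qh'[F]_q=\frac{2g_q^2\,n_pn_q^2}{\ri\mu^2(2-3\eps q)}-\frac{|g_p|^2n_p^2n_q}{\ri\mu^2(2-3\eps p)} .
\]
The second term is imaginary, and $\Im g_q^2=-\nu\mu V_q$. The same calculation applies to $p$. Thus
\[
s_k=-\frac{4\nu}\mu\gamma_kn_kn_pn_q\quad(k=p,q),\qquad\gamma_q-\gamma_p=2\mu^2\chi .
\]

{\sl Control of the other modes.} We work on the maximal interval on which $\zeta\le E/2$. Expand the polynomials of Lemma~\ref{L2} about the two-mode part of $u$. The weighted sums of $d_k$ are $O(E^{3/2}\zeta^{1/2})$. Those of $s_k$ differ from their two-mode values by
\[
O\big(E^2\zeta+E^{3/2}(n_pn_q\zeta)^{1/2}\big).
\]
Indeed, by translation and phase invariance, a monomial with exactly one factor outside $\{p,q\}$ must involve both $p$ and $q$.

For $k\ne p,q$ we have $\psi_k\ge\mu E/2$. Hence
\[
\frac{d\tilde\zeta}{dt}\le-\frac{\nu\mu}4E\zeta+CE^2n_pn_q,\qquad|\tilde\zeta-\zeta|\le\frac\zeta2+CE^3 .
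\]
By \eqref{Psi}, $\int n_pn_q\,dt\lesssim E_0$. With $\mathcal R=E\zeta+E^2n_pn_q$, we conclude that
\[
\zeta\lesssim E_0^3,\qquad\int\mathcal R\,dt\lesssim E_0^3 .
\]

{\sl The adiabatic invariant.} For $k=p,q$, equation \eqref{bal} now reads
\begin{equation}\label{two}
\frac{d\tilde n_k}{dt}=-\nu\mu n_pn_q-\frac{4\nu}\mu\gamma_kn_kn_pn_q+O(\mathcal R).
\end{equation}
It follows that
\begin{align*}
\frac d{dt}(\tilde n_p-\tilde n_q)&=4\nu\mu\chi(n_p+n_q)n_pn_q+O\big(\mathcal R+|n_p-n_q|n_pn_q\big),\\
\frac d{dt}\chi(\tilde n_p+\tilde n_q)^2&=-4\nu\mu\chi(n_p+n_q)n_pn_q+O(\mathcal R).
\end{align*}
Adding and integrating gives $|I(t)-I(0)|\lesssim E_0^3+E_0\sup|n_p-n_q|$. Since $|n_p-n_q|\le|I|+\chi E_0^2$,
\begin{equation}\label{I}
|I(t)-I(0)|\lesssim E_0^3+E_0|I(0)|\lesssim E_0^{1/2}|I(0)| .
\end{equation}
As $|I|\le2E$, we get $E\ge E_0^{5/2}/4$ and $\zeta/E\lesssim E_0^{1/2}$. So the maximal interval is $[0,\infty)$, and (A) holds with $K\in\{p,q\}$. The limit of $I$ is $E_\infty+\chi E_\infty^2$ if $K=p$, and $-E_\infty+\chi E_\infty^2$ if $K=q$. The first assertion follows from \eqref{I}.

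{\sl The time of downshift.} In the special case, \eqref{I} gives
\[
n_p-n_q=\chi\big((1-\vartheta)E_0^2-E^2\big)+O(E_0^3).
\]
So $n_p=n_q$ only when $E=\sqrt{1-\vartheta}\,E_0+O(E_0^2)$. Up to the last such time, \eqref{two} gives $\frac d{dt}(\tilde n_p+\tilde n_q)^{-1}=\nu\mu/2+O(E_0)$, and $\tilde n_p+\tilde n_q=E+O(E_0^3)$. Integration yields \eqref{td}.
\end{proof}

\noindent{\sl Observation.} Case (B) does occur. For small data, \eqref{maj} and Lemma~\ref{L1} show that (A) with a given $K$ is an open condition. A path of two-mode data leading from $K=p$ to $K=q$ must therefore contain a solution of type (B).

\head{Summary of Results (Two-mode initial data):} Of two equal neighboring modes, the lower one survives. To leading order it also survives any initial deficit smaller than $\chi E_0^2$. This threshold does not depend on $\beta$, while $t_d$ is proportional to $1/\beta$.

\section{Conclusions}

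Several features that were observed numerically in \cite{SI} have been proved here for the full NLD-HONLS equation.

{\bf Coherence:} Under \eqref{NR}, every solution is global, has a last rogue wave, and concentrates on one or two modes. Its nonreal Floquet spectrum approaches a single vertical segment.

{\bf Downshifting:} Breather focusing lowers the spectral mean. The shift depends more strongly on crest height than it does under viscosity, which is consistent with the closer link between rogue waves and downshift reported for mean-flow damping. The same coefficient $11\eps$ governs both \eqref{rate} and the permanent shift in Theorem~\ref{T3}.

{\bf Scope:} Theorem~\ref{T2} applies at the parameter values of \cite{SI}. Theorems~\ref{T1} and~\ref{T3} are asymptotic, in $\eps$ and $E_0$ respectively, and Theorem~\ref{T1} does not cover two-mode SPBs. We have not determined the final mode $K$ for steep data. Nor have we proved that critical point crossings are absent at intermediate times, or that the last rogue wave always precedes $t_d$.

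\section{Appendix}

\noindent{\bf The uniform $H^1$ bound:} We first work with Fourier truncations of \eqref{F}, in which $F$ is replaced by its projection $\mathbb PF$. They satisfy $\dot E=-\nu B$, so $\int_0^\infty B\,dt\le E(0)/\nu$.

Let $\Pi=u_{k_1}\bar u_{k_2}u_{k_3}\bar u_{k_4}$. On quartets,
\[
k_2^2+k_4^2-k_1^2-k_3^2=2ab,\qquad\sum k_i^2=a^2+(k_1+k_2)(k_3+k_4)+2b^2 .
\]
Since $\bar uu_x=\frac12\rho_x+\ri J$, we also have $4\D=\sum|a|\big(a^2+(k_1+k_2)(k_3+k_4)\big)\Pi$ and $4\D\ge\||D|^{3/2}\rho\|^2$. Symmetrizing over the four indices gives
\[
\dot Q=\sum\Big(\ri Vab-\frac\nu4|a|\sum k_i^2\Big)\Pi=-\nu\D+\sum\Big(\ri Vab-\frac\nu2|a|b^2\Big)\Pi .
\]
By the symmetry $k_1\leftrightarrow k_3$, we may replace $V$ here by $4\eps c+\frac{22}3+2\eps|a|$. The linear flow gives $\dot\Pi=-\ri\Phi\Pi$. So the last sum is cancelled by the linear evolution of the real functional
\[
\mathcal M=\frac83\|\tilde\rho\|^2+\sum_{a\ne0}\frac1c\Big(\frac{44}{9\eps}+\frac43|a|+\frac{4\ri\beta}3\,b\sgn a\Big)\Pi .
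\]
That is, $\frac d{dt}(Q+\mathcal M)=-\nu\D+\mathcal M'[\mathbb PF]$.

For any bounded function $m$ we claim that
\begin{equation}\label{ker}
\Big|\sum\frac{m(a)}c f^1_{k_1}\bar f^2_{k_2}f^3_{k_3}\bar f^4_{k_4}\Big|\lesssim\sup|m|\prod\|f^i\| .
\end{equation}
By \eqref{NR}, $1/c=\ri(\e^{-\ri\kappa L}-1)^{-1}\int_0^L\e^{\ri cy}dy$. For fixed $a$ and $y$ the sum then factors into $\sum_kf^1_k\bar f^2_{k-a}\e^{\ri ky}$ and $\sum_kf^3_k\bar f^4_{k+a}\e^{\ri ky}$. The Cauchy--Schwarz inequality in $(a,y)$ and Parseval's identity in $y$ give \eqref{ker}.

Put $u^\sharp=u_x-\ri k_mu$, so that $\|u^\sharp\|^2=W$. Let $R=\|\tilde\rho\|_\infty$. Since $\rho_x=2\Re(\bar uu^\sharp)$, we have $R\lesssim(EW)^{1/2}$. The bracket in $\mathcal M$ has the form $m_1(a)a+m_2(a)b$ with $m_1,m_2$ bounded. Each of $a,b$ is a difference of two numbers $k_i-k_m$, and these can be chosen to avoid any prescribed index. So \eqref{ker} gives
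\[
|\mathcal M|\lesssim E^{3/2}W^{1/2},\qquad|\mathcal M'[f]|\lesssim EW^{1/2}\|f\| .
\]
In particular, $\mathcal E=Q+\mathcal M+C_0E$ is comparable to $X$ when $C_0$ is large.

Next, $\bar uu^\sharp=\bar uu_x-\ri k_m\rho$ has mean zero, so $\|\bar uu^\sharp\|\lesssim\D^{1/2}+|k_m|R$. Also $EW\le\|\bar uu^\sharp\|^2+RW$ and $Ek_m^2\le Q$. Multiplying by $E$ and using Young's inequality, we find
\[
E^2W\lesssim\D+R^2X .
\]
Moreover,
\[
\|F\|^2\lesssim R^2X+\|u\|_\infty^2\|\rho_x\|^2\lesssim R^2X+(XB\D)^{1/2}.
\]
Splitting the Fourier series of $\tilde\rho$ at the $N$th mode, as in \cite{BrG}, gives $R^2\lesssim B\log N+N^{-2}\D$ for $N\ge2$. Take $N^2$ to be a large multiple of $1+X$. The last four estimates then yield
\[
\dot{\mathcal E}+\frac\nu2\D\le CB\,\mathcal E\log(\e+\mathcal E).
\]
As $B$ is integrable, $\log\log(\e+\mathcal E)$ is bounded. The logarithm may now be absorbed into $C$, and Gronwall's inequality gives $\sup X+\int\D\,dt\lesssim X(0)$.

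The bounds are uniform in the truncation, and each Fourier coefficient is uniformly Lipschitz in $t$. A subsequence therefore converges locally uniformly in $(x,t)$, and weakly in $H^1$ at each time, to a solution of \eqref{F}. The bounds pass to the limit by Fatou's lemma. Since $\|F\|^2\lesssim X\D$, the bound on $\int\|F\|^2dt$ follows. The limit satisfies $\dot E=-\nu B$ because $F\in L^\infty_tL^2$.

\head{A quartet estimate:} Let $N_1\ge\dots\ge N_4$ be the numbers $w_{k_i}$ in decreasing order. Note that $N_2\gtrsim N_1$. We claim that
\begin{equation}\label{quad}
{\sum}^*\,\frac{N_1}{N_3}\Big|\frac g\Phi\Big|\prod|f^i_{k_i}|\lesssim\prod\|f^i\| .
\end{equation}
By Cauchy--Schwarz, it suffices to split the multiplier into finitely many pieces, each uniformly square summable when one index is held fixed. We have $|a|,|b|,|c|\gtrsim1$, $\max(|a|,|b|,|c|)\simeq N_1$ and $|g|\lesssim N_1$.

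If $N_3\gtrsim N_1$, the multiplier is $O(|ab|^{-1}+|bc|^{-1}+|ac|^{-1})$. This suffices, since $k_4$ and any two of $a,b,c$ determine the quartet.

If $N_3\ll N_1$, let $k,k'$ be the two smallest wave numbers. One of $|a|,|b|,|c|$, say $r$, equals $|k-k'|$ or $|k+k'-\kappa|$. The other two are comparable to $N_1$. The multiplier is then $O(1/(w_kr))$, which is square summable in $(k,k')$. This proves \eqref{quad}.

Of any two indices, one has weight at least $N_3$. Of any three, one has weight $\gtrsim N_1$ and another has weight at least $N_3$. So the trilinear map $\mathcal T$ with $h=\mathcal T(u,u,u)$ satisfies, for any order of its arguments,
\begin{equation}\label{smooth}
\|\mathcal T(f^1,f^2,f^3)\|_{s+1}\lesssim\|f^1\|_s\|f^2\|_1\|f^3\|_1,\qquad s=-1,0,1 .
\end{equation}

\head{End of the proof of Lemma~\ref{L1}:} We use differentiation by parts \cite{BIT,KwO}. For a solution bounded in $H^1$, all the series below converge absolutely, and
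\begin{equation}\label{hdot}
\dot h_k=-\ri\omega_kh_k-(F_k-\Omega_ku_k)+h'[F]_k .
\end{equation}
Thus $v=u+h$ solves
\[
\dot v_k=(-\ri\omega_k+\Omega_k)v_k+r_k,\qquad r=h'[F]-\Omega h .
\]
Here $\Re\Omega_k\le0$ and $|\Omega_k|\lesssim w_k$. By \eqref{smooth}, $h$ is bounded in $H^2$ and $r$ is bounded in $H^1$. The bound $|v_k(t)|\le|v_k(0)|+\int_0^T|r_k|$ on $[0,T]$ and dominated convergence show that $v$ is continuous in $H^1$. So is $h$, by interpolation, and hence so is $u$.

Let $\mathsf d$ denote the difference between the values for two solutions. We have $|\mathsf d\Omega_k|\lesssim w_k\|\mathsf du\|$. We also have $\|\mathsf dF\|_{-1}\lesssim\|\mathsf du\|$, because $H^1\cdot H^{-1}$ and $L^1$ embed in $H^{-1}$. By \eqref{smooth},
\[
\|\mathsf dr\|+\|(\mathsf d\Omega)v\|\lesssim\|\mathsf du\|,\qquad\|\mathsf dh\|\lesssim\|\mathsf du\|_{-1}.
\]
The equations for $v$ and $u$ then bound $\|\mathsf dv\|$ and $\|\mathsf du\|_{-1}$ by $C(\|\mathsf du(0)\|+\int_0^t\|\mathsf du\|)$. The same bound follows for $\|\mathsf du\|$. Gronwall's inequality gives uniqueness and Lipschitz dependence. \hfill$\square$

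\head{Proof of Lemma~\ref{L2}:} Equation \eqref{bal} follows from \eqref{F} and \eqref{hdot}. Both $d_k$ and $s_k$ are sums over quartets with multiplier of size $|g/\Phi|$. Each term has three factors $u$ and a fourth factor, $u$ or $F$. Estimate \eqref{quad} gives the bounds for $\ell=0$. For $\ell=2$, write $w_k^2\le(N_1/N_3)N_1N_3$ and place $N_1N_3$ on two of the three factors $u$. The case $\ell=1$ follows by Cauchy--Schwarz.

These estimates are multilinear, and $F$ is a bounded cubic map from $H^1$ to $L^2$. This gives the statement on polynomials. Applying monotone convergence to the integrated form of \eqref{bal} shows that $\sum w_k^2\psi_kn_k$ is locally integrable. This justifies the weighted sums.

Since $ab\ne0$, the three factors $u$ cannot all sit at the peak mode. Hence
\[
\sum|s_k|\lesssim E\,(E-\max_kn_k)^{1/2}\|F\|\lesssim(E\Psi)^{1/2}\|F\| .\tag*{$\square$}
\]

\head{The expansion used in Theorem~\ref{T1}:} We use the classical method of a shrinking strip of analyticity. Choose $r_0>0$ so that $U$ is analytic in a strip of half-width greater than $3r_0$. The first-order correction $U_1$ solves a linear Schr\"odinger equation with analytic coefficients and no derivative loss. So $\sum\e^{3r_0|k|}|(U_1)_k|$ is bounded on $[t_0,T]$.

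Let $r(t)$ decrease linearly from $2r_0$ to $r_0$ on this interval. Let $\mathcal X$ be the Banach algebra with norm $\sum_k\sup_t\e^{r(t)|k|}|f_k(t)|$. The Duhamel operator $f_k\mapsto\int_{t_0}^t\e^{-\ri\omega_k(t-s)}f_k(s)\,ds$ gains one derivative on $\mathcal X$, uniformly in $\eps$. Products containing one derivative lose at most one, because
\[
|j|\e^{r|k|}\le(|k|+r^{-1})\e^{r(|j|+|k-j|)} .
\]
Writing $u=U+\eps U_1+\eps^2U_2$ gives $U_2(t_0)=0$ and
\[
\mathcal LU_2+\tfrac\eps2U_{2,xxx}=G_0+\eps G_1(U_2).
\]
Here $G_0$ is bounded in $\mathcal X$, and $G_1$ is a polynomial with bounded coefficients and at most one derivative in each term. Both bounds are uniform for $\beta\le1$ and $\Gamma\le\eps\le1$. The potential terms of $\mathcal L$ form a Volterra perturbation. It is inverted uniformly in $\eps$ by inserting a factor $\e^{-M(t-t_0)}$, with $M$ large, in the norm. For small $\eps$, the contraction principle gives a solution $U_2$ that is bounded in $\mathcal X$.

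\end{document}
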